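\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\arccot}{\operatorname{arccot}}
\title{A direct proof of the density formulas for continual hook walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Romik found the densities of the limiting points of the two hook walks on a piecewise smooth continual Young diagram, one of which had been conjectured by Kerov. We give a short real-variable proof of both formulas, starting from the definition of the walks. Two differentiations show that the proposed density is harmonic for the walk, and Euler's beta integral gives its boundary values. The proof uses no discrete hook formula, no approximation of diagrams and no integral transform. In a separate section we also recover Romik's two inversion formulas.
\end{abstract}

\section*{1. Introduction}

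The boundary of a Young diagram, drawn at an angle of $45$ degrees, is the graph of a function with slopes $\pm1$. Allowing all slopes in $[-1,1]$ gives the \emph{continual} Young diagrams.

The two hook walks of Greene, Nijenhuis and Wilf (1979, 1984) approach the boundary of a Young diagram, one from inside and one from outside. Kerov (1993) carried the exterior walk over to continual diagrams and conjectured a formula for the density of its limiting point. Romik (2004) proved this formula for piecewise smooth diagrams with slopes bounded away from $\pm1$, and found its counterpart for the interior walk.

We know of two earlier routes to these formulas. Romik starts from the discrete hook formulas and passes to the limit twice, first to piecewise linear diagrams and then to smooth ones. The second passage needs uniform integrability estimates involving runs of binary digits. The other route starts from Kerov's theorem that the law of the limiting point is a Markov--Krein transform, that is, that its Cauchy transform has a certain exponential form. One then finds the boundary values of this holomorphic function, applies Stieltjes inversion, and excludes a singular part. For the boundary value method see Aronszajn and Donoghue (1956) and, for the Markov--Krein transform, Faraut and Fourati (2016). The case of convex diagrams goes back to Cifarelli and Regazzini (1990).

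In this paper we verify the density directly, so that neither Kerov's theorem nor its inversion is needed. A position of the walk is encoded by an interval $[s,t]$. Let $g_{s,t}$ be the proposed density for the walk started there, and let $p=(1+\omega')/2$ and $q=(1-\omega')/2$, where $\omega$ is the diagram. Then
\[
\partial_t\big[(t-x)\,g_{s,t}(x)\big]=p(t)\,g_{s,t}(x),\qquad
\partial_s\big[(x-s)\,g_{s,t}(x)\big]=-q(s)\,g_{s,t}(x).
\]
Integrating these identities and adding them shows that one step of the walk preserves $g_{s,t}$ on average. On a short interval, $g_{s,t}$ is nearly a beta density. These two facts give the exterior formula. Applying the same two identities one after the other gives the interior formula.

Several ingredients are not new. The description of the exterior walk by shrinking intervals is due to Kerov (1993, 1998). For constant slope it is a known splitting scheme with a beta limit; see McKinlay (2015) for its history. The splitting of the answer into one factor for each arm of the hook is already the key to the discrete argument of Greene, Nijenhuis and Wilf. The one-step equation for the densities is Theorem~9 of Romik (2004), who identifies it with equation (4.3.5) of Kerov (1993), and the mixture identity for the interior walk is Romik's Theorem~10. He obtains both as consequences of the density formulas. Our contribution is to check them by calculus and to deduce the density formulas from them, by the standard uniqueness argument for bounded harmonic functions of a Markov chain.

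Section 2 contains the definitions and section 3 the statements. The density formulas are proved in sections 4 and 5. Section 6, on which that proof does not depend, treats the inversion formulas.

\section*{2. Definitions}

\paragraph{Continual diagrams.}
A \emph{diagram} on $[a,b]$ is a $1$-Lipschitz function $\omega$ with $a+\omega(a)=b-\omega(b)$. This common value is its \emph{center} $z$. The \emph{domain} and the \emph{dual domain} are
\begin{align*}
D&=\{(x,y): a\le x\le b,\ |x-z|\le y\le\omega(x)\},\\
D'&=\{(x,y): a\le x\le b,\ \omega(x)\le y\le\min(\omega(a)+x-a,\ \omega(b)+b-x)\}.
\end{align*}
The area of $D$ is denoted by $A$, and the set of diagrams by $\mathcal D[a,b]$. We put
\[
p=\frac{1+\omega'}2,\qquad q=\frac{1-\omega'}2=1-p,
\]
with $p=q=1/2$ where $\omega'$ does not exist.

\paragraph{Smooth diagrams.}
A diagram belongs to $\mathcal S[a,b]$ if, outside a finite set $J$ containing $a$ and $b$, it is twice continuously differentiable, with $\omega''$ bounded and $\sup|\omega'|<1$. There is then a constant $M<1$ with $p,q\le M$.

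\paragraph{Hooks and hook walks.}
The \emph{exterior hook} of a point of $D'$ is the part of $D'$ on the two downward rays of slopes $\pm1$ from that point. The \emph{interior hook} of a point of $D$ is the part of $D$ on the two upward rays. A step of a hook walk replaces the current point by a point of its hook, distributed uniformly by arc length. The \emph{exterior walk} uses exterior hooks and starts at the top corner $(b-\omega(a),\omega(a)+\omega(b))$ of $D'$. The \emph{interior walk}, defined when $A>0$, uses interior hooks and starts at a uniform point of $D$.

\paragraph{The transition measures.}
As we shall see, each walk converges almost surely to a point on the graph of $\omega$. The law of the abscissa of this point is the \emph{exterior transition measure} $\mu$ for the first walk and the \emph{interior transition measure} $\nu$ for the second.

\section*{3. The main results}

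The three statements below are due to Romik (2004), and we keep his numbering.

\paragraph{Theorem 1. The densities.}
Let $\omega\in\mathcal S[a,b]$. Then $\mu$ and $\nu$ are absolutely continuous.

\medskip\noindent{\bf (1a)} The density of $\mu$ is
\begin{multline*}
g(x)=\frac1\pi\cos\Big(\frac{\pi\omega'(x)}2\Big)\,
(x-a)^{-(1+\omega'(x))/2}\,(b-x)^{-(1-\omega'(x))/2}\\
\times\exp\Big(\frac12\int_a^b\frac{\omega'(u)-\omega'(x)}{u-x}\,du\Big).
\end{multline*}

\noindent{\bf (1b)} The density of $\nu$ is
\begin{multline*}
h(x)=\frac2{\pi A}\cos\Big(\frac{\pi\omega'(x)}2\Big)\,
(x-a)^{(1+\omega'(x))/2}\,(b-x)^{(1-\omega'(x))/2}\\
\times\exp\Big(-\frac12\int_a^b\frac{\omega'(u)-\omega'(x)}{u-x}\,du\Big).
\end{multline*}

\paragraph{Theorem 2. The integration formulas.}
For $\omega\in\mathcal S[a,b]$, each of the expressions in (1a) and (1b) has integral $1$ over $[a,b]$.

\medskip
Theorem 2 is immediate from Theorem 1, and is not used in its proof.

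For the last statement, call $x\in(a,b)$ \emph{regular} for a density $f$ if $f(x)>0$ and the integral in
\[
Hf(x)=f(x)\log\frac{b-x}{x-a}+\int_a^b\frac{f(u)-f(x)}{u-x}\,du
\]
converges absolutely. Romik assumes that the density is piecewise $C^1$, has bounded derivative and is bounded away from $0$. In that case all but finitely many points are regular. The function $\arccot$ takes values in $(0,\pi)$.

\paragraph{Theorem 3. The inversion formulas.}
Let $\omega\in\mathcal D[a,b]$.

\medskip\noindent{\bf (3a)} If $\mu$ has a density $g$, then at almost every point $x$ regular for $g$,
\[
\omega'(x)=-1+\frac2\pi\arccot\frac{Hg(x)}{\pi g(x)}.
\]

\noindent{\bf (3b)} If $A>0$ and $\nu$ has a density $h$, then at almost every point $x$ regular for $h$,
\[
\omega'(x)=1-\frac2\pi\arccot\frac{Hh(x)+2(x-z)/A}{\pi h(x)}.
\]

\section*{4. Shrinking intervals and harmonic functions}

In this section and the next, $\omega\in\mathcal S[a,b]$. The functions
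\[
\alpha(u)=u+\omega(u),\qquad \beta(u)=u-\omega(u)
\]
are then strictly increasing, with derivatives $2p$ and $2q$.

\subsection*{4.1. The exterior walk}

Label a point $(x,y)\in D'$ by the interval $[s,t]$ onto which its hook projects. The two arms of the hook end at $(s,\omega(s))$ and $(t,\omega(t))$, so
\begin{equation}\label{label}
x-y=\beta(s),\quad x+y=\alpha(t),\qquad\text{whence}\qquad
x=s+\int_s^t p=t-\int_s^t q .
\end{equation}
The top corner has label $[a,b]$. The left arm consists of the points labelled $[s,u]$, and the right arm of those labelled $[u,t]$, for $s\le u\le t$. By \eqref{label}, horizontal length is $p(u)\,du$ on the left arm and $q(u)\,du$ on the right arm. Arc length is proportional to horizontal length. Hence the labels form a Markov chain of nested intervals $I_n=[S_n,T_n]$, with transitions
\begin{equation}\label{chain}
[s,t]\longrightarrow
\begin{cases}
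[s,u]&\text{with probability } p(u)\,du/(t-s),\\
[u,t]&\text{with probability } q(u)\,du/(t-s),
\end{cases}
\qquad s<u<t.
\end{equation}
We call it the \emph{$p$-chain}.

\paragraph{Lemma 1.}
From any starting interval, the $I_n$ shrink almost surely to a point $X$, and the law of $X$ has no atoms.

\paragraph{Proof.}
If $c\in I_n=[s,t]$, the conditional probability that $c\in I_{n+1}$ is
\[
\frac1{t-s}\Big(\int_s^c q+\int_c^t p\Big)\le M.
\]
Thus $\mathbb P(c\in I_n)\le M^n$ for every $c$. Integration in $c$ gives $\mathbb E|I_n|\to0$, so the nested intervals shrink to a point. Moreover $\mathbb P(X=c)\le M^n$ for all $n$. \qed

Write $\mu^p_{s,t}$ for the law of $X$ when $I_0=[s,t]$. By \eqref{label} the walk converges to $(X,\omega(X))$, so $\mu=\mu^p_{a,b}$. Call a Borel function $F$ on $\{a\le s<t\le b\}$ \emph{harmonic} if
\begin{equation}\label{harm}
(t-s)F(s,t)=\int_s^t p(u)F(s,u)\,du+\int_s^t q(u)F(u,t)\,du .
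\end{equation}

\paragraph{Lemma 2.}
Let $F$ be bounded and harmonic, and suppose that for each $\xi\in[a,b]$ we have $F(s,t)\to\varphi(\xi)$ as $s,t\to\xi$. Then $F(s,t)=\int\varphi\,d\mu^p_{s,t}$.

\paragraph{Proof.}
Start the chain at $[s,t]$. By \eqref{chain} and \eqref{harm}, $F(s,t)=\mathbb E\,F(S_n,T_n)$ for every $n$. By bounded convergence this tends to $\mathbb E\,\varphi(X)$. \qed

\subsection*{4.2. The interior walk}

Label a point of $D$ by the projection $[s,t]$ of its interior hook. Now
\[
x+y=\alpha(s),\quad x-y=\beta(t),\qquad x=s+\int_s^t q=t-\int_s^t p .
\]
So the labels follow the \emph{$q$-chain}, which is \eqref{chain} with $p$ and $q$ exchanged. The area element is $dx\,dy=\frac12\,d\alpha(s)\,d\beta(t)=2p(s)q(t)\,ds\,dt$. Averaging over the starting point gives
\begin{equation}\label{mix}
\nu=\frac2A\int_a^b p(s)\int_s^b q(t)\,\mu^q_{s,t}\,dt\,ds .
\end{equation}
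The functions $p$ and $q$ satisfy the same hypotheses, so every statement about the $p$-chain also holds with the two exchanged.

\section*{5. Calculation of the densities}

\subsection*{5.1. The exterior transition measure}

Let $r(u,x)=(p(u)-p(x))/(u-x)$. For every compact $K\subset[a,b]\setminus J$ there is a constant $C$ with
\begin{equation}\label{bound}
|r(u,x)|\le C\qquad(x\in K,\ u\in[a,b],\ u\ne x).
\end{equation}
Indeed, the mean value theorem applies when $|u-x|<\operatorname{dist}(K,J)$, and otherwise $|r|\le1/\operatorname{dist}(K,J)$. For $x\in(s,t)\setminus J$ define
\[
g^p_{s,t}(x)=\frac{\sin\pi p(x)}\pi\,(x-s)^{-p(x)}\,(t-x)^{-q(x)}\exp\int_s^t r(u,x)\,du ,
\]
and set $g^p_{s,t}(x)=0$ for all other $x$. Since $\sin\pi p=\cos(\pi\omega'/2)$, the function $g^p_{a,b}$ is the one in (1a).

\paragraph{Lemma 3.}
For all $s<t$ and all $x$,
\begin{align*}
\int_s^t p(u)\,g^p_{s,u}(x)\,du&=(t-x)\,g^p_{s,t}(x),\\
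\int_s^t q(u)\,g^p_{u,t}(x)\,du&=(x-s)\,g^p_{s,t}(x).
\end{align*}

\paragraph{Proof.}
All terms vanish unless $x\in(s,t)\setminus J$, so fix such an $x$. As a function of $t>x$, the product $(t-x)g^p_{s,t}(x)$ is locally Lipschitz. It tends to $0$ as $t\downarrow x$, because $p(x)>0$. Its logarithmic derivative is, almost everywhere,
\[
\frac{p(x)}{t-x}+r(t,x)=\frac{p(t)}{t-x}.
\]
Its derivative is therefore $p(t)g^p_{s,t}(x)$, and integration from $x$ to $t$ gives the first identity. In the same way, $(x-s)g^p_{s,t}(x)$ tends to $0$ as $s\uparrow x$, and its logarithmic derivative in $s$ is
\[
-\frac{q(x)}{x-s}-r(s,x)=-\frac{q(s)}{x-s}.
\]
This gives the second identity. \qed

\paragraph{Lemma 4.}
For all $s<t$, the measure $\mu^p_{s,t}$ has density $g^p_{s,t}$.

\paragraph{Proof.}
Let $\varphi\ge0$ be continuous, with compact support $K\subset[a,b]\setminus J$, and put
\[
F(s,t)=\int_s^t\varphi(x)\,g^p_{s,t}(x)\,dx .
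\]
Add the two identities of Lemma 3 and integrate against $\varphi$. By Tonelli's theorem, $F$ satisfies \eqref{harm}.

Now substitute $x=s+v(t-s)$. The powers of $t-s$ cancel, since $p+q=1$, and \eqref{bound} gives
\[
F(s,t)=\int_0^1\varphi(x)\,\frac{\sin\pi p(x)}\pi\,v^{-p(x)}(1-v)^{-q(x)}\,e^{\theta}\,dv,
\qquad|\theta|\le C(t-s).
\]
The integrand is at most a constant times $v^{-M}(1-v)^{-M}$, which is integrable. So $F$ is bounded. Let $s,t\to\xi$. If $\xi\notin K$, then eventually $F(s,t)=0=\varphi(\xi)$. If $\xi\in K$, then $p$ is continuous at $\xi$, and dominated convergence gives
\[
F(s,t)\longrightarrow\varphi(\xi)\,\frac{\sin\pi p(\xi)}\pi\int_0^1v^{-p(\xi)}(1-v)^{p(\xi)-1}\,dv=\varphi(\xi).
\]
The last equality is Euler's formula $\int_0^1v^{-\lambda}(1-v)^{\lambda-1}dv=\pi/\sin\pi\lambda$, valid for $0<\lambda<1$.

By Lemma 2, $\int\varphi\,g^p_{s,t}\,dx=\int\varphi\,d\mu^p_{s,t}$. As $\varphi$ was arbitrary, the two measures agree outside $J$. By Lemma 1, neither gives mass to the finite set $J$. \qed

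The case $[s,t]=[a,b]$ is (1a).

\subsection*{5.2. The interior transition measure}

Use Lemmas 3 and 4 with $p$ and $q$ exchanged. By \eqref{mix}, $\nu$ has density
\begin{align*}
\frac2A\int_a^b p(s)\int_s^b q(t)\,g^q_{s,t}(x)\,dt\,ds
&=\frac2A\,(b-x)\int_a^b p(s)\,g^q_{s,b}(x)\,ds\\
&=\frac2A\,(b-x)(x-a)\,g^q_{a,b}(x).
\end{align*}
Exchanging $p$ and $q$ leaves the sine unchanged and reverses the sign of $r$. So the last expression equals
\[
\frac{2\sin\pi p(x)}{\pi A}\,(x-a)^{p(x)}(b-x)^{q(x)}\exp\Big(-\int_a^b r(u,x)\,du\Big),
\]
which is (1b). Theorems 1 and 2 are proved. \qed

\section*{6. The inversion formulas}

Theorem 3 makes no smoothness assumption on $\omega$, and here we do use the Cauchy transform. Lemma 2 gives a quick proof of the required identities. The final step is the classical boundary value argument.

\subsection*{6.1. General diagrams}

For $\omega\in\mathcal D[a,b]$, the Lipschitz functions $\alpha$ and $\beta$ are only nondecreasing. Equation \eqref{label} still assigns a point of $D'$ to each interval $[s,t]$. The description of its hook in section 4.1 is valid provided that $\beta<\beta(s)$ on $[a,s)$ and $\alpha>\alpha(t)$ on $(t,b]$.

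This condition holds for $[a,b]$, and it persists almost surely along the chain. Indeed, a new left endpoint is drawn from a multiple of $d\beta$, which gives no mass to the countably many maximal intervals on which $\beta$ is constant. Right endpoints are drawn from $d\alpha$ in the same way. The same reasoning applies to the interior walk and to its starting point. Thus \eqref{chain} and \eqref{mix} remain valid.

The cut point $u$ in \eqref{chain} is uniform on $[s,t]$, and the longer of the two pieces has mean length $\frac34(t-s)$. Hence $\mathbb E|I_n|\le(3/4)^n(b-a)$. So the intervals still shrink to a point, and Lemma 2 holds for every diagram.

\subsection*{6.2. The Cauchy transforms}

The first identity below is due to Kerov (1993), and the second to Romik (2004).

\paragraph{Lemma 5.}
Let $\omega\in\mathcal D[a,b]$ and $\operatorname{Im}w>0$, and put
\[
G(w)=\frac1{w-a}\exp\int_a^b\frac{q(u)}{w-u}\,du .
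\]
Then
\[
\int\frac{d\mu(u)}{w-u}=G(w),\qquad\text{and, if $A>0$,}\qquad
w-z-\frac A2\int\frac{d\nu(u)}{w-u}=\frac1{G(w)} .
\]

\paragraph{Proof.}
Fix $w$ and define
\[
G^p(s,t)=\frac1{w-s}\exp\int_s^t\frac{q(u)\,du}{w-u}
=\frac1{w-t}\exp\Big(-\int_s^t\frac{p(u)\,du}{w-u}\Big).
\]
The two forms agree because $p+q=1$. Differentiating $(w-t)G^p$ in $t$ and $(w-s)G^p$ in $s$, and integrating back, we get
\begin{equation}\label{cauchy}
\begin{aligned}
\int_s^t p(u)\,G^p(s,u)\,du&=1-(w-t)\,G^p(s,t),\\
\int_s^t q(u)\,G^p(u,t)\,du&=(w-s)\,G^p(s,t)-1 .
\end{aligned}
\end{equation}
Their sum says that $G^p$ is harmonic. It is continuous on $\{s\le t\}$, and $G^p(\xi,\xi)=1/(w-\xi)$. By Lemma 2, $G^p(s,t)=\int(w-u)^{-1}d\mu^p_{s,t}(u)$, which proves the first claim.

For the second, use \eqref{mix} and then \eqref{cauchy} with $p$ and $q$ exchanged:
\begin{align*}
\frac A2\int\frac{d\nu(u)}{w-u}
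&=\int_a^b p(s)\big[1-(w-b)\,G^q(s,b)\big]\,ds\\
&=\int_a^b p\;-\;(w-b)\big[(w-a)\,G^q(a,b)-1\big].
\end{align*}
Finally, $\int_a^b p=b-z$ and $(w-a)(w-b)\,G^q(a,b)=1/G(w)$. \qed

\subsection*{6.3. Proof of Theorem 3}

Let $w=x+i\varepsilon$, with $a<x<b$ and $\varepsilon\downarrow0$. We have $G(w)=|G(w)|e^{-i\psi}$, where
\[
\psi=\arg(w-a)+\int_a^b\frac{\varepsilon\,q(u)}{(x-u)^2+\varepsilon^2}\,du .
\]
The Poisson integral of a bounded function converges to that function almost everywhere (Stein and Weiss (1971), Chapter I, Theorem 1.25). Hence $\psi\to\pi q(x)$ for almost every $x$.

If $x$ is regular for $f$, then dominated convergence, with $|w-u|\ge|x-u|$, gives
\[
\int_a^b\frac{f(u)\,du}{w-u}
=f(x)\int_a^b\frac{du}{w-u}+\int_a^b\frac{f(u)-f(x)}{w-u}\,du
\longrightarrow-Hf(x)-i\pi f(x).
\]
By Lemma 5, in cases (3a) and (3b) respectively,
\begin{align*}
-G(w)&\longrightarrow Hg(x)+i\pi g(x),\\
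\frac1{G(w)}&\longrightarrow\frac A2\Big(Hh(x)+\frac{2(x-z)}A+i\pi h(x)\Big).
\end{align*}
Both limits lie in the open upper half-plane. For almost every such $x$, their arguments are $\pi-\pi q(x)=\pi p(x)$ and $\pi q(x)$ respectively. Since $\omega'=2p-1=1-2q$, this proves (3a) and (3b). \qed

\section*{References}

\noindent
Aronszajn, N., Donoghue, W.F. (1956). On exponential representations of analytic functions in the upper half-plane with positive imaginary part. \textit{J. Analyse Math.} \textbf{5}, 321--388.

\medskip\noindent
Cifarelli, D.M., Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. \textit{Ann. Statist.} \textbf{18}, 429--442.

\medskip\noindent
Faraut, J., Fourati, F. (2016). Markov--Krein transform. \textit{Colloq. Math.} \textbf{144}, 137--156.

\medskip\noindent
Greene, C., Nijenhuis, A., Wilf, H. (1979). A probabilistic proof of a formula for the number of Young tableaux of a given shape. \textit{Adv. Math.} \textbf{31}, 104--109.

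\medskip\noindent
Greene, C., Nijenhuis, A., Wilf, H. (1984). Another probabilistic method in the theory of Young tableaux. \textit{J. Combin. Theory Ser. A} \textbf{37}, 127--135.

\medskip\noindent
Kerov, S.V. (1993). Transition probabilities for continual Young diagrams and the Markov moment problem. \textit{Funct. Anal. Appl.} \textbf{27}, 104--117.

\medskip\noindent
Kerov, S.V. (1998). Interlacing measures. In: Kirillov's seminar on representation theory, \textit{Amer. Math. Soc. Transl. Ser. 2} \textbf{181}, 35--83.

\medskip\noindent
McKinlay, S. (2015). On beta distributed limits of iterated linear random functions. arXiv:1508.00600.

\medskip\noindent
Romik, D. (2004). Explicit formulas for hook walks on continual Young diagrams. \textit{Adv. in Appl. Math.} \textbf{32}, 625--654. Theorem numbers refer to arXiv:math/0303376.

\medskip\noindent
Stein, E.M., Weiss, G. (1971). Introduction to Fourier Analysis on Euclidean Spaces. Princeton University Press.

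\end{document}
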